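\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\su}{\subseteq}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Sharp thresholds for topological embeddings]{Sharp thresholds for topological embeddings into random complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp threshold for the property that every 2-complex asymptotically almost surely embeds topologically into the multi-parameter random 2-complex. Over the whole range of the parameters it is
$np_0p_1^3\phi^2=\frac4{27}$, where $\phi=\phi(p_2)$ solves $1-\phi=(1-p_2)e^{-5\phi/32}$.

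We also find the sharp threshold in the Linial--Meshulam model of every dimension $d\geq3$. It is $np^d=d^d/(d+1)^{d+1}$. This settles the problems on sharpness and on higher dimensions raised by Gundert and Wagner. The main tool is a bound on the number of homology spheres with given numbers of vertices and facets. The same tools show that the natural multi-parameter formula fails in dimension 3, even in the exponent.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

The random graph $G(n,p)$ begins to contain subdivisions of all fixed graphs when $np$ passes 1. The analogous question for the Linial--Meshulam random 2-complex was first considered by Cohen, Costa, Farber and Kappeler \cite{cc}, who embedded every 2-complex for $p\geq n^{-1/2+\epsilon}$. Gundert and Wagner \cite{gw} proved that in dimension $d$ it suffices to have $np^d\geq c$, with $c$ depending on the complex to be embedded. They obtained a lower bound of the same order for $d=2$. They suggested that the threshold is sharp, and left the lower bound for $d\geq 3$ open.

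In the multi-parameter model of Costa and Farber there is a probability $p_i$ for each dimension $i$. Farber and Nowik \cite{fn} proved that every 2-complex embeds if $np_0p_1^{3+\epsilon}p_2^{2+\epsilon}\to\infty$, and that the torus does not embed if $np_0p_1^3p_2^2\to0$.

Sharp thresholds are known for two related properties of the Linial--Meshulam model. Luria and Peled \cite{lp} showed that every 3-cycle bounds a disc from $np^2=\frac{27}{256}$ on. Lubetzky and Peled \cite{lup} showed that the boundary of every $d$-simplex bounds a stacked triangulation from $np^d=d^d/(d+1)^{d+1}$ on.

In the present work we determine the sharp threshold for topological embeddings in the 2-dimensional multi-parameter model. It is not a level set of $np_0p_1^3p_2^2$: the critical value of this product depends on $p_2$, and moves from $\frac{27}{256}$ at $p_2\to0$ to $\frac4{27}$ at $p_2=1$. We also determine the sharp threshold in the Linial--Meshulam model of every dimension. There the constants are those of \cite{lp,lup}, and the embedding half is close to those papers. The main difficulty is non-embeddability for $d\geq3$, where \emph{all} triangulations of some manifold must be excluded. The proofs in \cite{gw,fn} rely on an exponential bound for the number of triangulations of a surface, and such a bound is unknown already for the 3-sphere, see \cite{dp}. We prove a weaker bound which suffices.

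For general parameters in dimension $d\geq3$ we do not determine the threshold. We do show that for $d=3$ the formula suggested by all the above results is wrong.

\section{Background}\label{bg}

\subsection*{The model}
Each simplex on $[n]$ of dimension $i\leq d$ is placed in a set $X$ independently with probability $p_i=p_i(n)$, and $Y$ is the largest simplicial complex contained in $X$. The Linial--Meshulam model is the case $p_0=\dots=p_{d-1}=1$, $p_d=p$. We write a.a.s.\ for ``with probability tending to 1'', and $f_i$ for the number of $i$-simplices. A fixed complex is a.a.s.\ contained in $Y$ if $n^{f_0}\prod p_i^{f_i}\to\infty$ for each of its nonempty subcomplexes \cite{cf}.

The image of a closed $d$-manifold embedded in a $d$-complex is a subcomplex. This is proved for $d=2$ in \cite[Lemma 7.1]{fn}, by invariance of domain, and the proof applies to all $d$. We use Harris's inequality, by which decreasing events are positively correlated. We also use the BK inequality \cite{bk}, by which increasing events occur on disjoint sets of simplices with probability at most the product of their probabilities. We write $\sigma+a$ and $\sigma-a$ for adding and removing a vertex.

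\subsection*{Discs}
A \emph{filling} of a triple $\Delta$ is a simplicial disc with boundary $\pa\Delta$. If it has $m$ interior vertices then it has $3m$ interior edges and $2m+1$ triangles. It is \emph{simple} if $m\geq1$ and every 3-cycle other than $\pa\Delta$ bounds a triangle. Every filling with $m\geq1$ is obtained from a unique simple filling, its \emph{core}, by replacing triangles with fillings. Its \emph{depth} is one more than the largest depth of these fillings, and a single triangle has depth 0.

Let $t_m$ and $c_m$ be the numbers of fillings and of simple fillings with $m$ unlabeled interior vertices. Put $T(\lambda)=\sum t_m\lambda^m$ and $G(z)=\sum c_mz^m$, so that
\begin{equation}\label{tg}
T(\lambda)=1+T(\lambda)\,G\big(\lambda T(\lambda)^2\big).
\end{equation}
By Tutte \cite{t1}, $t_m^{1/m}\to\frac{256}{27}$, $c_m^{1/m}\to\frac{27}4$ and $T(\frac{27}{256})=\frac{32}{27}$. Hence $G(\frac4{27})=\frac5{32}$.

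\subsection*{Spheres}
By a \emph{sphere} we mean a pure simplicial complex in which the link $L_\sigma$ of every face $\sigma$, including $\sigma=\varnothing$, has the integral homology of a sphere of dimension $\dim L_\sigma$. Spheres are counted up to isomorphism. For a sphere $M$ of dimension $d\geq3$ we always write $k=d+1$, $v=f_0$ and $f=f_d$. Faces with $k$ and $k-1$ vertices are \emph{facets} and \emph{ridges}. A \emph{missing face} is a minimal non-face, and a \emph{missing facet} is one with $k$ vertices. \emph{Stacking} means subdividing a facet by one new vertex, and a sphere is \emph{stacked} if it arises from the boundary of a simplex by repeated stacking. We need the following facts.

\begin{enumerate}
\item[(S1)] There are integers $g_0=1$, $g_1=v-k-1$, $g_2=f_1-kv+\binom{k+1}2,\dots$ with
$f_{d-j}=\sum_{i\leq k/2}g_i\big[\binom{k+1-i}{j+1}-\binom i{j+1}\big]$ (Dehn--Sommerville). They are all nonnegative \cite{a,pp,kx}.
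\item[(S2)] The graph of $M$ is generically rigid in $\R^k$, so its space of stresses has dimension $g_2$. We have $g_2=0$ only if $M$ is stacked \cite{ka}. The graph of a minimal 2-cycle mod 2 is generically rigid in $\R^3$ \cite{fo}. The cone over a graph rigid in $\R^j$ is rigid in $\R^{j+1}$. The cone over a graph with a nonzero stress in $\R^j$ has a stress in $\R^{j+1}$ which is nonzero on some edge at the apex, see \cite[Section 2]{nn}.
\item[(S3)] A missing facet splits $M$ as a connected sum of two spheres, and $g_2$ is additive. Contracting an edge $xy$ with $L_x\cap L_y=L_{xy}$ gives a sphere \cite{nn}.
\item[(S4)] If $g_2=1$ and $M$ has no missing facet, then $M$ is the join of the boundaries of two simplices of dimension at least 2, or the join of a cycle and the boundary of a simplex \cite{nn}.
\item[(S5)] If $\pi_1(M)$ requires $m$ generators then $g_2\geq\binom{k+1}2m$ \cite{mn}.
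\item[(S6)] In a triangulated 2-sphere $L$ with $m$ vertices, the numbers of components of the induced subcomplexes satisfy $\sum_{|W|=j}(\beta_0(L[W])-1)\leq(j-1)\binom{m-3}j$ for all $j\geq0$. This is Murai's bound on graded Betti numbers \cite{mu}, read through Hochster's formula.
\end{enumerate}

Define the \emph{excess} of $M$ by
$$\xi(M)=f-(k-1)v+(k-2)(k+1).$$
It is additive under connected sums. By (S1),
\begin{equation}\label{xg}
\xi(M)=\sum_{2\leq i\leq k/2}(k+1-2i)g_i\geq(k-3)g_2.
\end{equation}
Summing the definition over the links of all vertices gives the McMullen--Perles--Walkup identity
\begin{equation}\label{mpw}
\sum_y\xi(L_y)=k\,\xi(M)-2(k-2)g_2(M).
\end{equation}

\section{Statement of results}\label{sr}

For $0\leq p\leq1$ let $\phi(p)$ be the solution in $[0,1]$ of
$$1-\phi=(1-p)e^{-5\phi/32}.$$
It is unique since $(1-\phi)e^{5\phi/32}$ is decreasing. We have $p\leq\phi(p)\leq\frac{32}{27}p$, and $\phi(p)/p\to\frac{32}{27}$ as $p\to0$.

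\begin{thm}\label{t1}
Let $d=2$ and $np_0\to\infty$.
\begin{enumerate}
\item If $\liminf np_0p_1^3\phi(p_2)^2>\frac4{27}$ then for every 2-complex $S$, a.a.s.\ $Y$ contains a subdivision of $S$.
\item If $\limsup np_0p_1^3\phi(p_2)^2<\frac4{27}$ then the closed orientable surface of genus 2 is a.a.s.\ not topologically embeddable into $Y$.
\end{enumerate}
\end{thm}

The condition $np_0\to\infty$ only says that $Y$ is a.a.s.\ nonempty. The subdivision in (1) may depend on $Y$.

\begin{cor}
The sharp threshold is $np_0p_1^3p_2^2=\frac{27}{256}$ whenever $p_2\to0$. For the clique complex of $G(n,p)$ it is $np^3=\frac4{27}$.
\end{cor}

Put $\alpha_d=(d+1)^{d+1}/d^d$.

\begin{thm}\label{t2}
Let $Y$ be the Linial--Meshulam complex of dimension $d\geq3$.
\begin{enumerate}
\item If $\liminf np^d>1/\alpha_d$ then for every $d$-complex $S$, a.a.s.\ $Y$ contains a subdivision of $S$.
\item If $\limsup np^d<1/\alpha_d$ then a.a.s.\ no closed $d$-manifold with the integral homology of $S^d$ and with nontrivial fundamental group is topologically embeddable into $Y$.
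\end{enumerate}
\end{thm}

Smooth manifolds as in (2) exist for all $d\geq3$, see \cite{ke}.

In dimension 3, stacking adds 1 vertex, 4 edges, 6 triangles and 3 tetrahedra. One would therefore expect the multi-parameter threshold to be at $np_0p_1^4p_2^6p_3^3=n^{o(1)}$. This is false.

\begin{thm}\label{t3}
Let $d=3$, $p_0=p_2=p_3=1$ and $p_1=n^{-1/4+1/1000}$. Then some closed 3-manifold is a.a.s.\ not topologically embeddable into $Y$.
\end{thm}

Most of our effort goes into the following count.

\begin{prop}\label{m}
For every $d\geq3$ there is $0<\theta<\frac1d$ with the following property. For every $\alpha>\alpha_d$ there is $C$ such that the number of $d$-dimensional spheres with $v$ vertices and excess $\xi$ is at most $\alpha^vC^{\xi+1}v^{\theta\xi}$.
\end{prop}

Theorem \ref{t2}(2) follows quickly. Put $\xi_0=(k-2)(k+1)$, so that $f=dv+\xi-\xi_0$. A nontrivial perfect group requires two generators. So by (S5) and \eqref{xg}, any triangulation of a manifold as in the theorem is a sphere with $\xi\geq(k-3)k(k+1)>\xi_0$. Choose $\alpha>\alpha_d$ and $u<1$ with $\alpha np^d\leq u$ for large $n$. For $v\leq n$ we have $Cv^\theta p=O(n^{\theta-1/d})=o(1)$. The expected number of spheres in $Y$ with $\xi>\xi_0$ is therefore at most
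$$Cp^{-\xi_0}\sum_{v\leq n}u^v\sum_{\xi>\xi_0}(Cv^\theta p)^\xi\leq2Cp\sum_vu^v(Cv^\theta)^{\xi_0+1}=O(p)\longrightarrow0.$$

The embedding statements are proved in Sections \ref{ch} and \ref{fi}, and Proposition \ref{m} in Sections \ref{re} and \ref{co}. Theorems \ref{t1}(2) and \ref{t3} are proved in Section \ref{ne}.

\section{Chains of lenses}\label{ch}

In this section and the next we assume the hypothesis of Theorem \ref{t1}(1) or \ref{t2}(1). We condition on the vertex set of $Y$, which has size $N\sim np_0$. We may pass to subsequences and decrease the parameters. So for $d=2$ we assume that $p_2\to\rho$ and that $Np_1^3\phi(p_2)^2$ has a finite limit larger than $\frac4{27}$. Then $Np_1^3p_2^2\asymp1$ and $p_1p_2\to0$. For $d\geq3$ we assume that $Np^d$ has a finite limit larger than $1/\alpha_d$, and we recall that $p_1=1$. In both cases $Np_1^2\to\infty$. Fix $0<\beta<\frac12$ so small that the limit remains above its critical value when multiplied by $1-\beta$, and fix a set $U$ of $\lfloor(1-\beta)N\rfloor$ vertices.

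\begin{dfn}
Let $A$ be a set of $d$ vertices and let $x,y$ be two other vertices. A \emph{lens} with \emph{poles} $A$ and \emph{ends} $x,y$ is a simplicial $d$-ball with boundary $(\pa A*x)\cup(\pa A*y)$, of the following kind. For $d=2$, the boundary quadrilateral has no chord, and no interior vertex is adjacent to both poles. For $d\geq3$, the ball arises from $\pa A*xy$ by repeated stacking.
\end{dfn}

A lens or a filling is \emph{present} if its interior vertices are in $U$ and all its non-boundary simplices are in $X$. We only use lenses whose poles and ends are outside $U$. Their presence depends only on simplices meeting $U$.

For a subcomplex $J$ of a lens, containing $j$ of its interior vertices, put $\omega(J)=N^j\prod p_{\dim\sigma}$. The product is over the simplices of $J$ of positive dimension which are not in the boundary of the lens.

\begin{lemma}\label{w}
Let $Q$ be a fixed lens, and let $J\su Q$ have $j$ interior vertices.
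\begin{enumerate}
\item $\omega(Q)\asymp1/(Np_1^2)$. If $J\neq Q$ then $\omega(Q)=O(p_d\,\omega(J))$.
\item If $j\geq1$ and $J$ misses an end then $\omega(J)\to\infty$.
\item If $J$ misses both ends then $\omega(J)\geq Np_1$ for $j=1$, and $\omega(J)/(Np_1^2)\to\infty$ for $j\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be the number of $d$-simplices of $J$. The case $j=1$ of (3) is clear from the definition of a lens.

Let $d=2$ and $A=\{a,b\}$, and let $e$ be the number of non-boundary edges of $J$. Adding the edge $ab$ and the triangles $abx,aby$ makes $Q$ a 2-sphere. For (1), Euler's formula gives $e\leq3j+1$ and $t\leq2j+2$. Both are equalities for $J=Q$, and otherwise $t\leq2j+1$.

For (2), say $y\notin J$. Complete the plane graph of $J\cup abx$ to a triangulation on its $j+3$ vertices. At least one edge is added, since $x$ is the only common neighbor of $a$ and $b$. The two faces at this edge and the face $abx$ are not in $J$. So $e\leq3j-1$ and $t\leq2j-1$.

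For (3), complete $J\cup ab$ to a triangulation on its $j+2\geq4$ vertices. Each of the two faces at $ab$ has an added edge, so $e\leq3j-3$ and $t\leq2j-3$. All claims now follow from $Np_1^3p_2^2\asymp1$ and $p_1p_2\to0$.

Let $d\geq3$. In a stacked $d$-sphere, a proper subset of the facets lying on $w\geq d+1$ vertices has at most $d(w-d-1)+1$ members. This follows by induction, undoing the last stacking: replace the facets at the last vertex by one facet if all $d+1$ of them are in the subset, and delete them otherwise. Each of the $d$ subdivided facets of $\pa A*xy$ becomes a stacked sphere when the undivided facet is added. Applying the bound to each and summing, we get $t\leq dj+d-1$ for $J\neq Q$, $t\leq d(j-1)+1$ in (2), and $t\leq d(j-2)+1$ in (3). For $J=Q$ we have $t=dj+d$. Now use $p\asymp N^{-1/d}$.
\end{proof}

By a \emph{family} we mean a finite set of isomorphism types of lenses, closed under permuting the poles and exchanging the ends. Let $s$ be the largest number of interior vertices of a member. For given poles and ends, let $\pi$ be the probability that some lens of the family is present, and let $\bar\pi$ be the expected number of present lenses.

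We join lenses along paths. The use of such paths goes back to Brown, Erd\H os and S\'os \cite{bes}, and is the method of \cite{gw}, where the balls $\pa A*xy$ are not subdivided.

\begin{prop}\label{chain}
Suppose that for every $K$ there is a family for which, for large $n$,
\begin{equation}\label{fam}
Np_1^2\pi\geq Ks^2\geq K\qquad\text{and}\qquad p_1(\bar\pi/\pi)^2\leq2.
\end{equation}
Then for every $d$-complex $S$, a.a.s.\ $Y$ contains a subdivision of $S$.
\end{prop}

\begin{proof}
We may assume $S$ is pure. We first define a \emph{frame} with \emph{holes} $(A_i,x_i,y_i)$, $1\leq i\leq q$.

For $d=2$, subdivide each edge of $S$ and join the center of each triangle to the three midpoints. The frame is the resulting graph. The holes are the quadrilaterals, with the midpoints as ends. Every subgraph of the frame has $f_1<3f_0$.

For $d\geq3$, stack every facet of $S$ once. For each resulting facet $A+x$, where $x$ is the new vertex, take a further new vertex $y$, and declare $(A,x,y)$ a hole. The frame consists of the $(d-1)$-skeleton of the stacked complex and the simplices $A+y$. Every subcomplex of it has $f_d<f_0$.

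In both cases no end is a pole, and two holes share at most one end. A.a.s.\ a copy of the frame lies on a fixed set of $\lfloor\beta N/2\rfloor$ vertices outside $U$.

Fix $0<\epsilon<\frac13$ and put $\kappa=32/\epsilon^2$. Take $K$ large in terms of $\epsilon,q,\beta$, and put $w=\lceil\kappa/\pi\rceil$. By \eqref{fam} and Lemma \ref{w}(1), $\pi\asymp\bar\pi$, $w\asymp Np_1^2$ and $w\leq\kappa Np_1^2/K+1$. So among the vertices not yet used we a.a.s.\ find $q$ disjoint sets of size $w-2$, the $i$th consisting of vertices $x$ with $\pa A_i*x\su Y$. Adding $x_i,y_i$ to the $i$th set gives a set $W_i$. We condition on these choices, which involve no simplex meeting $U$.

A \emph{slot} of hole $i$ is a pair of vertices of $W_i$, regarded as the ends of lenses with poles $A_i$. It is \emph{special} if it contains $x_i$ or $y_i$. Its \emph{rivals} are the other slots of hole $i$ and the non-special slots of the other holes. Two slots \emph{collide} if they carry present lenses with a common interior vertex. Let $\Gamma_i$ be the graph on $W_i$ whose edges are the slots that carry a present lens and collide with no rival. Its distribution is invariant under permutations of $W_i$.

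Suppose a lens $Q$ on some slot is present. A lens $Q'$ on another slot, of given type and with given intersection $J=Q\cap Q'$, then has conditional expected count $O(\omega(Q')/\omega(J))$. There are $O(w)$ rivals sharing an end with $Q$, and at most $qw^2$ others. By Lemma \ref{w}, the expected number of $Q'$ on rivals which share an interior vertex with $Q$ is $o(1)$, apart from those sharing no end and exactly one interior vertex. These contribute at most $qw^2s^2\bar\pi/(|U|p_1)$. Summing over $Q$, a given slot collides with a rival with probability at most
$$\pi\cdot q(w\pi)^2\cdot p_1\Big(\frac{\bar\pi}\pi\Big)^2\cdot\frac{s^2}{|U|p_1^2\pi}+o(\pi)\leq\eta\pi,\qquad\eta=\frac{5q\kappa^2}K.$$
There are only $O(w)$ special slots. So the same computation, with Lemma \ref{w}(2), shows that a.a.s.\ no two special slots collide.

Put $m=\binom w2\pi$. The expected number of edges of $\Gamma_i$ is between $(1-\eta)m$ and $m$. By the BK inequality, any $l$ given slots are all edges with probability at most $\pi^l$. Thus the variance is at most $m+2\eta m^2$. Since $K$ is large, $\Gamma_i$ has at least $(1-\epsilon/2)m$ edges with probability at least $1-\epsilon$.

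Now fix a partition of $W_i$ into two parts of size at least $\epsilon w$, and let $Z$ count the edges inside the parts. At most $(1-\epsilon)\binom w2$ slots are inside the parts, so the bound $\pi^l$ gives $\E(1+t)^Z\leq e^{t(1-\epsilon)m}$ for $t>0$. Taking $t=\epsilon/2$,
$$\mathbb P\big(Z\geq(1-\epsilon/2)m\big)\leq e^{-\epsilon^2m/8}\leq e^{-2(w-1)}.$$
There are at most $2^w$ partitions. Hence with probability at least $1-\epsilon-o(1)$ each of them is crossed by an edge, and then $\Gamma_i$ has a component of size at least $(1-\epsilon)w$. By symmetry, $x_i$ and $y_i$ are joined by a path in $\Gamma_i$ with probability at least $1-3\epsilon-o(1)$.

So with probability at least $1-3q\epsilon-o(1)$ there are such paths for all $i$, carrying present lenses with pairwise disjoint sets of interior vertices. The lenses along the $i$th path form a ball with boundary $(\pa A_i*x_i)\cup(\pa A_i*y_i)$. The frame and these balls form a complex homeomorphic to $S$. It is a subdivision of $S$. For $d\geq3$ it arises by repeated stacking, and for $d=2$ each disc can be drawn with straight edges in its convex quadrilateral \cite{t2}. Finally, let $\epsilon\to0$.
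\end{proof}

We can now treat all cases in which $p_d\to0$. Take the family of all lenses with exactly $s$ interior vertices. By Lemma \ref{w}(1), the expected number of pairs of distinct present lenses with given poles and ends is $O(p_d\bar\pi)$, so $\pi\sim\bar\pi$.

For $d\geq3$, a $d$-simplex can be stacked $s$ times in $\frac1{ds+1}\binom{(d+1)s}s=\alpha_d^{s-o(s)}$ ways. So $\liminf N\pi\geq\alpha_d^{s-o(s)}(\lim|U|p^d)^{s+1}$. For $d=2$ and $\rho=0$ we have $\lim|U|p_1^3p_2^2>\frac{27}{256}$. An octahedron with one edge and its two triangles removed is a lens, and replacing one of its triangles by a filling gives $t_{s-2}$ lenses. So $\liminf Np_1^2\pi\geq t_{s-2}(\lim|U|p_1^3p_2^2)^{s+1}$. Both bounds grow exponentially in $s$, and \eqref{fam} follows. This proves Theorem \ref{t2}(1), and Theorem \ref{t1}(1) for $\rho=0$.

\section{Filling triangles}\label{fi}

When $p_2$ does not tend to 0, a triple which has one filling is likely to have several. The relevant quantity is then the probability that a filling exists, and not the expected number of fillings. This is the origin of $\phi$.

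Let $d=2$ and $\rho>0$. Then $p_1\asymp N^{-1/3}$, and $\mu=\lim|U|p_1^3$ satisfies $\mu\phi(\rho)^2>\frac4{27}$. Given $R$, call a filling an \emph{$h$-filling} if it has depth at most $h$ and all the cores in its recursive decomposition have at most $R$ interior vertices. Put
$$\psi_0=\rho,\qquad\psi_{h+1}=1-(1-\rho)\exp\Big(-\sum_{m\leq R}c_m\mu^m\psi_h^{2m+1}\Big).$$

\begin{lemma}\label{fix}
There are $R$ and $h$ with $\mu\psi_h^2>\frac4{27}$.
\end{lemma}

\begin{proof}
This is clear for $\rho=1$, so let $\rho<1$ and $\phi=\phi(\rho)$. The numbers $\psi_h$ increase with $h$ and $R$. Let $\psi$ be their supremum, and suppose that $z=\mu\psi^2\leq\frac4{27}$. Then $g=G(z)\leq\frac5{32}$, and $1-\psi=(1-\rho)e^{-g\psi}$ by monotone convergence. It follows that $\psi\leq\phi$. Since $t+\log(1-t)$ is decreasing,
$$\psi(1-g)=\psi+\log\frac{1-\psi}{1-\rho}\geq\phi+\log\frac{1-\phi}{1-\rho}=\frac{27}{32}\phi.$$
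Put $\lambda=z(1-g)^2$. The increasing map $t\mapsto1+tG(\lambda t^2)$ fixes $1/(1-g)$. Its iterates at 1 count fillings of bounded depth, so they converge to $T(\lambda)$. Hence $T(\lambda)<\infty$ and $\lambda\leq\frac{27}{256}$. This gives $\mu\phi^2\leq(\frac{32}{27})^2\lambda\leq\frac4{27}$, a contradiction.
\end{proof}

\begin{lemma}\label{poi}
Let $B$ be a set of boundedly many vertices, and let $\Delta_1,\dots,\Delta_l\su B$ be distinct triples. Consider present $h$-fillings with no interior vertex in $B$. A.a.s.\ such fillings of different $\Delta_i$ share no interior vertex, and the probability that every $\Delta_i$ has one tends to $\psi_h^l$.
\end{lemma}

\begin{proof}
A configuration with $j$ vertices outside $B$ and $e$ edges meeting them has expected count $O(N^{j-e/3})$. Any $j\geq1$ interior vertices of a filling span, together with the boundary, at most $3j$ interior edges. In case of equality they form a filling of the same triple with the same core. So if two fillings have different cores and share an interior vertex, their union has $e>3j$. This inequality persists when further fillings are added. Such unions have expected count $o(1)$, which proves the first claim.

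We prove the second claim by induction on $h$, for all $B$ and $l$ together. The case $h=0$ is clear. Let $Z_i$ be the number of different cores of present $(h+1)$-fillings of $\Delta_i$. A joint factorial moment of the $Z_i$ counts tuples of distinct cores. By the previous paragraph, up to $o(1)$ we may count only the tuples which extend to fillings with disjoint interiors. Apply the induction hypothesis to all triangles of these cores, with their vertices added to $B$. It shows that the moments converge to those of independent Poisson variables with mean $\sum_{m\leq R}c_m\mu^m\psi_h^{2m+1}$. The $Z_i$ are independent of the events $\Delta_i\in X$, and the claim follows.
\end{proof}

Fix $R,h$ as in Lemma \ref{fix}. Call a lens \emph{simple} if all its 3-cycles bound triangles. For $m\geq2$ there are at least $c_{m+1}$ simple lenses with $m$ interior vertices: remove from a simple filling of $abx$ the edge $ab$ and the triangle containing it. Our family consists of the simple lenses with $m$ interior vertices, with all triangles replaced by $h$-fillings. Thus $s=O(m)$.

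For given poles and ends, let $Z$ be the number of simple lenses which extend to a present member of the family. By Lemma \ref{poi}, $\E Z\geq(1-o(1))c_{m+1}\mu^m\psi_h^{2m+2}p_1$. Suppose two members extend different simple lenses and have $j$ common interior vertices. Then they share at most $3j$ interior edges, since $3j+1$ common edges would triangulate the quadrilateral, and this triangulation would determine the simple lens. Hence $\E Z(Z-1)=O(p_1^2)$, so $\pi\sim\E Z$ and
$$\liminf Np_1^2\pi\geq c_{m+1}(\mu\psi_h^2)^{m+1}.$$
This grows exponentially in $m$. Since $\bar\pi=O(\pi)$ and $p_1\to0$, both parts of \eqref{fam} hold. This completes the proof of Theorem \ref{t1}(1).

\section{Reduced spheres}\label{re}

In this section and the next $k\geq4$. Constants may depend on $k$ and may change from line to line.

We build complexes from \emph{cells}, which are spheres of a common dimension. We call their facets \emph{sides} and their ridges \emph{hinges}. A \emph{gluing} identifies two free sides by a bijection of their vertices. Take a free side and a hinge in it. Pass to the other side of the same cell containing the hinge, cross the gluing there if there is one, and continue around the hinge. This \emph{chain} ends at another free side. The gluing of its two ends which respects the hinge is called a \emph{closing}, and we \emph{mark} both ends with that hinge. Closings are the local moves of Durhuus and Jonsson \cite{dj}.

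\begin{lemma}\label{cl}
The result of a sequence of closings is determined by the initial gluings and the marks.
\end{lemma}

\begin{proof}
In the final object, each cycle around a hinge carries at most one pair of marks for that hinge, namely at its last gluing. So whenever both ends of a chain are marked with its hinge, closing the chain is one of the given closings. Perform such closings as long as possible. By induction along the original sequence, all the closings are eventually performed.
\end{proof}

\begin{dfn}
A sphere is \emph{reduced} if it has no missing facet, and no edge whose link is the boundary of a simplex.
\end{dfn}

\begin{lemma}\label{dec}
Every sphere $M$ consists of the free sides of a system of cells $P_i$, glued along a tree and then by $c$ closings. Each $P_i$ is reduced or is the boundary of a simplex, and
$$\xi(M)=\sum\xi(P_i)+(k-3)c,\qquad v(M)=k+\sum(v(P_i)-k)-c.$$
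The graph of each $P_i$ is a subgraph of $M$, and $\pi_1(M)$ is the free product of the groups $\pi_1(P_i)$.
\end{lemma}

\begin{proof}
We use induction on $f$. Assume $M$ is neither reduced nor the boundary of a simplex. If $M$ has a missing facet, apply (S3) and join the systems of the two summands by one gluing. This gluing may be performed before the closings, since its two sides lie in no closed chain.

Otherwise some edge $ab$ has link $\pa R$, with $|R|=k-1$. If $R$ were a face then $R+a$ and $R+b$ would be facets, and $M$ would be $\pa(R+a+b)$. So $R\notin M$. Replacing $ab*\pa R$ by the facets $R+a$ and $R+b$ is then a bistellar move, and gives a homeomorphic sphere $M'$ with $k-3$ fewer facets. We recover $M$ from $M'$ by gluing the cell $\pa(R+a+b)$ along $R+a$ and closing around $R$.
\end{proof}

A stacked sphere has a vertex whose link is the boundary of a simplex. Hence no vertex link of a reduced sphere is stacked. The next two lemmas deduce that reduced spheres have large excess. Independent sets were used to bound $g_2$ in \cite{cn,nz}, and the two cases in the next proof also appear in \cite{nn}.

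\begin{lemma}\label{big}
A reduced sphere has $v\leq k\xi$ if $k\geq5$, and $v\leq10\xi$ if $k=4$. In particular $f\leq C\xi$.
\end{lemma}

\begin{proof}
For $k\geq5$ we have $\xi(L_y)\geq1$ for all $y$, by (S2) and \eqref{xg}. Now use \eqref{mpw}.

Let $k=4$, so that $\xi=g_2$. We claim that in any 3-dimensional sphere, an independent set $I$ of vertices with non-stacked links has $|I|\leq g_2$. By Tur\'an's theorem this gives $g_2\geq v^2/(2f_1+v)\geq v^2/(9v+2g_2)$ for a reduced sphere, and hence $v\leq10g_2$.

We prove the claim by induction on $v$. If the sphere is a connected sum, then every $x\in I$ has a non-stacked link in at least one summand, and we are done. So assume there is no missing facet. For each $x\in I$ choose a neighbor $y$ such that the cycle $L_{xy}$ has length $\ell\geq4$.

Suppose that for some $x$, all common neighbors of $x$ and $y$ lie in $L_{xy}$. An edge $ab$ of $L_x\cap L_y$ outside $L_{xy}$ would make $xyab$ a missing facet, and $L_{xy}$ contains no 3-cycle. So $L_x\cap L_y=L_{xy}$. Contracting $x$ onto $y$ lowers $g_2$ by $\ell-3\geq1$, and leaves $I-x$ independent with the same links. Induction applies.

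Otherwise, for every $x\in I$ there is an edge $yz\notin L_x$ with both ends in $L_x$. The graph of $L_x$ with this edge added has too many edges to be stress free in $\R^3$. By (S2) there is a stress in $\R^4$ which is supported on $x$ and its neighbors, and is nonzero on an edge at $x$. Since $I$ is independent, these $|I|$ stresses are linearly independent.
\end{proof}

Put $\delta(M)=\sum_y\max\{0,\,k-2-\xi(L_y)\}$.

\begin{lemma}\label{def}
If $k\geq8$ and $M$ is reduced then $\delta(M)\leq\frac{2}{k-3}\xi(M)+6$.
\end{lemma}

\begin{proof}
For every vertex $y$ we have $\xi(L_y)\geq(k-4)g_2(L_y)\geq k-4$. Let $I$ be the set of $y$ with $\xi(L_y)<k-2$. Then $\delta(M)\leq2|I|$, and by \eqref{xg} it suffices to show $|I|\leq g_2(M)+3$.

For $y\in I$ we must have $g_2(L_y)=1$. If $L_y$ had a missing facet, one summand would be stacked, and some vertex of $L_y$ would have the boundary of a simplex as its link. So (S4) applies. The join of the boundaries of simplices of dimensions $a,b\geq3$, with $a+b=k-1$, has excess $(a-1)(b-1)\geq2(k-5)\geq k-2$. Therefore $L_y=\pa\tau_y*C_y$, where $C_y$ is a cycle and $|\tau_y|=k-2$.

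Let $y,y'\in I$ be adjacent. The largest missing face of $L_{yy'}$ is $\tau_y$ if $y'\in C_y$, and is $\tau_y-y'$ if $y'\in\tau_y$. In the second case it follows that $\tau_y+y=\tau_{y'}+y'$ and $C_y=C_{y'}$. Then $M$ contains, and so equals, $\pa(\tau_y+y)*C_y$, which is not reduced. Hence every $\tau_y$ is disjoint from $I$, and $\tau_y$ is constant on each component $I_0$ of the graph induced on $I$.

For such a component denote this face by $\tau$, and choose $a\in\tau$. Let $P$ be the union of the triangles of the 2-sphere $L_{\tau-a}$ which meet $I_0$. It is the union of the discs $y*C_y$ for $y\in I_0$, and $\pa\tau*P\su M$. If $P$ is the whole 2-sphere, then $M=\pa\tau*P$ and $g_2(M)=f_0(P)-3\geq|I|-3$.

Otherwise let $\pa P$ be the boundary mod 2, and put $Z=P\cup(a*\pa P)$. This is a minimal 2-cycle mod 2, since $P$ is strongly connected and each of its edges lies in exactly two triangles of $Z$. By (S2), the graph of $(\tau-a)*Z$ is a subgraph of $M$ which is rigid in $\R^k$. It meets $I$ exactly in $I_0$. It contains both ends of each edge $ay$ with $y\in I_0$, but none of these edges. So we may delete the edges $ay$, for all components at once, and the graph of $M$ remains rigid. Thus $g_2(M)\geq|I|$.
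\end{proof}

\section{Counting spheres}\label{co}

We give two bounds. The first is effective in low dimensions. It combines counting by discrete Morse functions, as in \cite{be}, with averaging over vertex orders, as in \cite{bd,mu}.

\begin{lemma}\label{low}
For $k\leq7$ there are at most $C^ff^{\xi/7}$ spheres with $f$ facets and excess $\xi$. For $k=4$ there are at most $C^ff^{\xi/10}$.
\end{lemma}

\begin{proof}
Give the vertices of $M$ independent uniform weights in $[0,1]$. Let $\sigma$ be a face with $k-3$ vertices, so that $L_\sigma$ is a 2-sphere. Let $L_\sigma^-$ be induced on the vertices lighter than all vertices of $\sigma$, and $L_\sigma^+$ on the remaining ones. Each facet is uniquely the union of some $\sigma$ and a triangle of $L_\sigma^-$. Each ridge is uniquely the union of some $\sigma$ and an edge of $L_\sigma^-$.

Choose a rooted spanning tree in each component of each $L_\sigma^-$, and call the corresponding ridges \emph{late}. By Euler's formula and Alexander duality, the number of the other ridges is $f-1+r$, where
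$$r=1+\sum_\sigma\big(\beta_1(L_\sigma^-)-\beta_2(L_\sigma^-)\big)=1+\sum_\sigma\big(\beta_0(L_\sigma^+)-1\big).$$

Take the boundaries of the facets as cells, and first glue the ridges which are not late. Then glue the late ridges in order of decreasing total weight of $\sigma$, and for each $\sigma$ from the leaves to the roots. Consider the turn of $\sigma+a+b$, where $b$ is the parent of $a$. Any other ridge $\sigma+a+c$ is already glued: for $c\in L_\sigma^+$ it belongs to a heavier face, and for $c\in L^-_\sigma$ it is not late or $c$ is a child of $a$. So each late gluing is a closing. Closings do not join different components, so the first $f-1+r$ gluings contain a spanning tree. There are at most $C^f$ choices for the tree and the marks, and at most $2^{kf}(k!f)^r$ for the other $r\leq kf$ gluings. By Lemma \ref{cl}, at most $C^ff^r$ spheres arise with a given $r$.

It remains to bound $\E r$. Given the weights in $\sigma$, each of the $m$ vertices of $L_\sigma$ lies in $L_\sigma^+$ independently with some probability $q$. By (S6), the conditional expectation of $\beta_0(L_\sigma^+)-1$ is at most $(1-q)^3((m-3)q-1)$. The density of $q$ is $(k-3)q^{k-4}$, and integration gives
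$$\E\big(\beta_0(L_\sigma^+)-1\big)\leq\binom k3^{-1}\Big(\frac{k-3}{k+1}(m-3)-1\Big).$$
Since $\sum_\sigma(2m-4)=\binom k3f$, we get
$$\E r\leq1+\frac{k-3}{2(k+1)}f-\frac{12}{(k+1)k(k-2)}f_{k-4}.$$
By (S1), for $k=4,5,6,7$ the right side equals
$$\tfrac1{10}g_2,\qquad\tfrac15g_2,\qquad\tfrac17(2g_2+g_3),\qquad\tfrac1{14}(5g_2+4g_3),$$
while $\xi$ equals $g_2$, $2g_2$, $3g_2+g_3$, $4g_2+2g_3$ respectively. So some choice of weights has $r\leq\xi/7$, and $r\leq\xi/10$ if $k=4$.
\end{proof}

The second bound passes from $k-1$ to $k$. It is an entropy argument in the manner of Shearer's lemma \cite{sh}. Each facet lies in the stars of $k$ vertices. The point is that in a reduced sphere, a facet is essentially determined by an earlier neighbor together with any one of $k+2$ stars.

\begin{lemma}\label{ent}
Let $k\geq5$, and assume Proposition \ref{m} in dimension $k-2$. For every $\epsilon>0$ there is $C$ such that the number of reduced spheres $M$ with $v$ vertices, $f$ facets, excess $\xi$ and $\delta(M)\leq\delta$ is at most
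$$C^f\,v^{\frac{k\xi+\delta}{k^2-4}+\epsilon f}.$$
\end{lemma}

\begin{proof}
Let $M$ be uniformly distributed over all such spheres on the vertex set $[v]$, and let $H$ denote entropy. Fix a large integer $D$. Constants in $O_D$ may depend on $D$, and those in $O$ may not. All choices below are made as functions of $M$.

\emph{Witnesses.} Call a face with $k-2$ vertices \emph{long} if its link has more than $D$ vertices. There are $O(f/D)$ long faces. A ridge containing two long faces $\sigma+a$ and $\sigma+b$ gives an edge $ab$ of the planar graph $L_\sigma$. Since planar graphs have fewer than three edges per vertex, there are $O(f/D)$ such ridges. Let $\F_0$ consist of the facets containing them, together with at most $f/D+1$ further facets chosen so that every facet is within distance $D$ of $\F_0$ in the dual graph. For example, take one facet and every $D$th layer around it.

The \emph{level} of a facet $F\notin\F_0$ is its distance to $\F_0$. Choose a neighbor one step closer to $\F_0$, and write $F=R+u$, where $R$ is the common ridge. For at least $k-2$ vertices $b\in R$, the face $R-b$ is not long. For each such $b$, let $F-b+z_b$ be the other facet containing $F-b$. If $z_b=z$ for all $b$ in a set $B$ of size $k-2$, then the edge $F\setminus B$ has link $\pa(B+z)$, which is impossible as $M$ is reduced. So we can choose $b_1,b_2$ for which $z_1=z_{b_1}$ and $z_2=z_{b_2}$ differ. The \emph{witnesses} of $F$ are its $k$ vertices, which \emph{see} $F$, and the two vertices $z_i$, which \emph{see} $F-b_i$. A witness only sees faces of its own closed star.

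Color the vertices with $D$ colors so that all but $O(f/D)$ facets have witnesses of $k+2$ different colors. A random coloring shows that this is possible. Add the exceptions to $\F_0$, without changing the levels. The \emph{type} of a remaining facet consists of its level and the colors of its witnesses, with those of $u,b_1,b_2,z_1,z_2$ specified. Number the $O_D(1)$ types $1,2,\dots$ by nondecreasing level, and let $\F_t$ be the set of facets of type $t$. Let $\F_{<t}$ denote the coloring together with $\F_0,\dots,\F_{t-1}$. Then
$$H(\F_{<1})\leq O(f/D)\log v+O_D(f).$$

\emph{Each type is seen $k+2$ times.} Let $Z_{t,c}$ be the set of faces seen by the witnesses of color $c$ of facets in $\F_t$. If $c$ is the color of a vertex of these facets then $Z_{t,c}=\F_t$. Suppose $c$ is the color of $z_i$. In a face $R-b_i+u$ of $Z_{t,c}$, the vertex $u$ is recognized by its color. The ridge $R$ lies in an earlier facet, and is one of at most $D$ ridges containing $R-b_i$. So $Z_{t,c}$ and $\F_{<t}$ determine a set of at most $Df$ candidates containing $\F_t$. Thus
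$$H(\F_t\mid\F_{<t})\leq H(Z_{t,c}\mid\F_{<t})+O_D(f)$$
for each of the $k+2$ colors of the type. By the chain rule,
\begin{equation}\label{e1}
(k+2)H(M)\leq\sum_{t,c}H(Z_{t,c}\mid\F_{<t})+O(f/D)\log v+O_D(f).
\end{equation}

\emph{What the witnesses see.} Let $V_{c,s}$ be the set of vertices of color $c$ for which $s$ is the first type that they witness. Let $Z_{t,c,s}$ be the part of $Z_{t,c}$ seen by $V_{c,s}$. It is empty for $t<s$. For each $y\in V_{c,s}$ choose a facet $R+u$ of type $s$ witnessed by $y$, and a subset of $R$ of size $k-2$ which is a face of $L_y$. Call this subset the \emph{root} of $y$. For $y=z_i$ we may take $R-b_i$. Let $W_{c,s}$ be the multiset of these roots.

The set $Z_{t',c,s}$ for $t'<t$, and the multiset $W_{c,s}$ for $s\leq t$, each consist of $O(f)$ faces of facets earlier than $\F_t$. Given $\F_{<t}$, there are only $e^{O_D(f)}$ possibilities for all of them. Hence
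\begin{align}\label{e2}
\sum_{t\geq s}H(Z_{t,c,s}\mid\F_{<t})
&\leq\sum_{t\geq s}H\big(Z_{t,c,s}\mid W_{c,s},(Z_{t',c,s})_{t'<t}\big)+O_D(f)\\
&=H\big((Z_{t,c,s})_t\mid W_{c,s}\big)+O_D(f).\notag
\end{align}

We bound the last entropy by the expected length of a description. Go through the roots in lexicographic order, and specify for each:
\begin{itemize}
\item its vertex $y$;
\item the isomorphism type of $L_y$, and the position of the root in it;
\item the names of the other $\deg y-k+2$ vertices of $L_y$;
\item which faces of its star $y$ sees, for each type.
\end{itemize}
By Proposition \ref{m} in dimension $k-2$, this has length at most
$$(\deg y-k+3)\log v+\frac{\xi(L_y)}{k-2}\log\deg y+O_D(f(L_y)).$$
The middle term is absorbed in the last when $\deg y\leq D$. We also have $\sum_yf(L_y)=kf$ and $\sum_y(\deg y-k+3)\leq2g_2+(k+3)v$. Since $Z_{t,c}=\bigcup_sZ_{t,c,s}$, inequalities \eqref{e1} and \eqref{e2} give
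\begin{multline*}
(k+2)\big(H(M)-v\log v\big)\\
\leq\E\Big[2g_2+v+\sum_{\deg y>D}\frac{\xi(L_y)}{k-2}+O(f/D)\Big]\log v+O_D(f).
\end{multline*}
Only $O(f/D)$ vertices have degree above $D$. So by \eqref{mpw} the bracket equals
$$\frac{k\xi}{k-2}+\sum_{\deg y\leq D}\Big(1-\frac{\xi(L_y)}{k-2}\Big)+O(f/D)\leq\frac{k\xi+\delta}{k-2}+O(f/D).$$
A sphere has at most $k!f$ automorphisms, so the number of isomorphism types is at most $k!fe^{H(M)}/v!$. Taking $D$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{m}]
We use induction on $k$. We first claim that for some $0<\theta<\frac1{k-1}$, the number of \emph{reduced} spheres with $v$ vertices and excess $\xi$ is at most $C^\xi v^{\theta\xi}$. By Lemma \ref{big} we have $v\leq f\leq C\xi$. So factors $C^f$ and $v^C$ are harmless, and so is $v^{\epsilon f}$ for small $\epsilon$.

For $k=4$ we have $f=f_1-v\leq v^2$, and Lemma \ref{low} gives $\theta=\frac15$.

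For $5\leq k\leq7$ we have $\frac k{k^2-4}<\frac1{k-1}$, and we choose $K$ with $\frac{k+k/K}{k^2-4}<\frac1{k-1}$. If $\xi\geq Kv$, use Lemma \ref{ent} with $\delta=kv$. If $\xi<Kv$ then $f\leq(K+k)v$, and we use Lemma \ref{low}, noting that $\frac17<\frac1{k-1}$.

For $k\geq8$ use Lemmas \ref{def} and \ref{ent}. The coefficient of $\xi$ in the exponent is
$$\frac{k+\frac2{k-3}}{k^2-4}=\frac{k-1}{(k-3)(k+2)},$$
which is less than $\frac1{k-1}$ precisely when $k>7$. This proves the claim.

Now let $M$ be any sphere with $v$ vertices and excess $\xi$, and apply Lemma \ref{dec}. There are at most $\xi$ closings, and at most $v+\xi$ cells which are boundaries of simplices. The reduced cells have at most $v$ vertices each, and total excess at most $\xi$.

Choose $\alpha_d<\alpha'<\alpha$ and a small $t>0$. Give the boundary of a simplex weight $1/\alpha'$, and give a reduced sphere $P$ with at most $v$ vertices weight $(t/v^\theta)^{\xi(P)}$. Consider the total weight of all trees of such cells rooted at an ordered free side, including the empty tree. It is at most the limit of the iterates at 1 of the increasing map
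$$\Phi(a)=1+\frac{a^k}{\alpha'}+\sum_Pk!f(P)\Big(\frac t{v^\theta}\Big)^{\xi(P)}a^{f(P)-1}.$$
For $a=\frac k{k-1}$ we have $1+a^k/\alpha_d=a$. By the claim and Lemma \ref{big}, the sum over $P$ at this $a$ is at most $\sum_{j\geq1}(Ct)^j$. So $\Phi(a)\leq a$ for $t$ small, independently of $v$, and the total weight is at most $a\leq 2$. Hence at most $2\alpha'^{\,v+\xi}(v^\theta/t)^\xi$ trees can occur for $M$.

There are at most $2\xi$ marks, in at most $C(v+\xi)$ possible positions. This gives at most $t^{-2\xi}(1+t)^{C(v+\xi)}$ choices. Take $t$ so small that also $\alpha'(1+t)^C\leq\alpha$, and apply Lemma \ref{cl}.
\end{proof}

\section{Topological non-embeddability}\label{ne}

In this concluding section we prove Theorems \ref{t1}(2) and \ref{t3}. Call a triangulation of the surface of genus 2 \emph{simple} if every 3-cycle which bounds a disc bounds a triangle. Let $b_v$ be the number of simple triangulations with $v$ vertices. Each has $3v+6$ edges and $2v+4$ triangles.

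\begin{lemma}\label{sur}
$\sum_vb_vz^v<\infty$ for $0<z<\frac4{27}$.
\end{lemma}

\begin{proof}
An orientable surface of fixed genus has at most $(\frac{256}{27})^{v+o(v)}$ triangulations with $v$ vertices. In genus 0 this is Tutte's result. In positive genus there is a noncontractible cycle of length at most $\sqrt{2v}$ \cite{ah}. Cut along it and cone off the two boundary cycles. This gives one or two triangulated surfaces of smaller genus, with $v+O(\sqrt v)$ vertices in total. The original is recovered from them in polynomially many ways, so the bound follows by induction on the genus.

Now replace the triangles of a simple triangulation by fillings. The new vertices are exactly those lying inside a disc bounded by a 3-cycle. So the result determines the simple triangulation, and determines the fillings up to its $O(v)$ automorphisms. Hence $\sum_vb_v\lambda^vT(\lambda)^{2v+4}<\infty$ for $\lambda<\frac{27}{256}$. As $\lambda$ increases to $\frac{27}{256}$, $\lambda T(\lambda)^2$ increases to $\frac4{27}$.
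\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(2)]
Condition on the vertex set of $Y$, of size $N\sim np_0$, and let $U$ now be this whole set. Put $\phi=\phi(p_2)$ and $\mu=Np_1^3$. We may assume $\mu\phi^2\leq z$ for a fixed $z<\frac4{27}$.

We claim that a given triple has a present filling with probability at most $\phi$. We prove this for fillings of depth at most $h$, by induction on $h$. For $h=0$ the probability is $p_2\leq\phi$. Fix a simple filling with $m$ labeled interior vertices. By the BK inequality, it is the core of a present filling of depth at most $h+1$ with probability at most $a_m=p_1^{3m}\phi^{2m+1}\leq1/N$. By Harris's inequality and $1-a\geq e^{-a/(1-a)}$, the probability that no filling of depth at most $h+1$ is present is at least
\begin{align*}
(1-p_2)\prod_m(1-a_m)^{c_m(N-3)^m}&\geq(1-p_2)e^{-\phi G(\mu\phi^2)}\\
&\geq(1-p_2)e^{-5\phi/32}=1-\phi.
\end{align*}
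This proves the claim.

Every triangulation of the surface arises from a simple one by replacing triangles with fillings. To see this, repeatedly replace a disc bounded by a 3-cycle with a single triangle. By the BK inequality and Lemma \ref{sur}, the probability that $Y$ contains such a triangulation is at most
$$\sum_vb_vN^vp_1^{3v+6}\phi^{2v+4}\leq\Big(\frac zN\Big)^2\sum_vb_vz^v\longrightarrow0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
A reduced 3-dimensional sphere with excess $\xi$ has $v\leq10\xi$ vertices and $4v+\xi-10$ edges. By Lemmas \ref{big} and \ref{low}, at most $C^\xi n^{\xi/5}$ of these spheres have $v\leq n$. The expected number of copies of their graphs in $Y$ is at most
$$C^\xi n^{\xi/5}\max_{v\leq10\xi}n^{v-0.249(4v+\xi-10)}\leq C^\xi n^{2.5-0.009\xi}.$$
The sum over $\xi\geq300$ tends to 0, and only finitely many reduced spheres have $\xi<300$. So by Lemma \ref{dec}, a.a.s.\ the fundamental group of every 3-dimensional sphere in $Y$ is a free product of groups from a fixed finite list. The Brieskorn homology spheres $\Sigma(2,3,6j+1)$, $j\geq1$, have pairwise non-isomorphic fundamental groups. These groups have nontrivial center, so they are not proper free products. Any of these manifolds whose group is not on the list is a.a.s.\ not topologically embeddable into $Y$.
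\end{proof}

\begin{thebibliography}{CCFK}
\bibitem[A]{a} K. Adiprasito: Combinatorial Lefschetz theorems beyond positivity. arXiv:1812.10454.
\bibitem[AH]{ah} M. Albertson, J. Hutchinson: On the independence ratio of a graph. J. Graph Theory 2 (1978).
\bibitem[BD]{bd} B. Bagchi, B. Datta: On stellated spheres and a tightness criterion for combinatorial manifolds. European J. Combin. 36 (2014).
\bibitem[B]{be} B. Benedetti: Discrete Morse theory for manifolds with boundary. Trans. Amer. Math. Soc. 364 (2012).
\bibitem[BK]{bk} J. van den Berg, H. Kesten: Inequalities with applications to percolation and reliability. J. Appl. Probab. 22 (1985).
\bibitem[BES]{bes} W. Brown, P. Erd\H os, V. S\'os: On the existence of triangulated spheres in 3-graphs, and related problems. Period. Math. Hungar. 3 (1973).
\bibitem[CN]{cn} M. Chudnovsky, E. Nevo: Stable sets in flag spheres. European J. Combin. 110 (2023).
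\bibitem[CGFS]{sh} F. Chung, R. Graham, P. Frankl, J. Shearer: Some intersection theorems for ordered sets and graphs. J. Combin. Theory Ser. A 43 (1986).
\bibitem[CCFK]{cc} D. Cohen, A. Costa, M. Farber, T. Kappeler: Topology of random 2-complexes. Discrete Comput. Geom. 47 (2012).
\bibitem[CF]{cf} A. Costa, M. Farber: Large random simplicial complexes, II; the fundamental group. J. Topol. Anal. 9 (2017).
\bibitem[DJ]{dj} B. Durhuus, T. Jonsson: Remarks on the entropy of 3-manifolds. Nuclear Phys. B 445 (1995).
\bibitem[DP]{dp} B. Durhuus, M. Pavelka: Counting triangulated 3-spheres, nuclei, and polyhedra. arXiv:2611.16518.
\bibitem[FN]{fn} M. Farber, T. Nowik: Topological embeddings into random 2-complexes. arXiv:1912.03939.
\bibitem[F]{fo} A. Fogelsanger: The generic rigidity of minimal cycles. Ph.D. thesis, Cornell University (1988).
\bibitem[GW]{gw} A. Gundert, U. Wagner: On topological minors in random simplicial complexes. Proc. Amer. Math. Soc. 144 (2016).
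\bibitem[Ka]{ka} G. Kalai: Rigidity and the lower bound theorem I. Invent. Math. 88 (1987).
\bibitem[KX]{kx} K. Karu, E. Xiao: On the anisotropy theorem of Papadakis and Petrotou. Algebr. Comb. 6 (2023).
\bibitem[Ke]{ke} M. Kervaire: Smooth homology spheres and their fundamental groups. Trans. Amer. Math. Soc. 144 (1969).
\bibitem[LuP]{lup} E. Lubetzky, Y. Peled: The threshold for stacked triangulations. arXiv:2112.12780.
\bibitem[LP]{lp} Z. Luria, Y. Peled: On simple connectivity of random 2-complexes. arXiv:1806.03351.
\bibitem[M]{mu} S. Murai: Tight combinatorial manifolds and graded Betti numbers. Collect. Math. 66 (2015).
\bibitem[MN]{mn} S. Murai, I. Novik: Face numbers and the fundamental group. Israel J. Math. 222 (2017).
\bibitem[NN]{nn} E. Nevo, E. Novinsky: A characterization of simplicial polytopes with $g_2=1$. J. Combin. Theory Ser. A 118 (2011).
\bibitem[NZ]{nz} I. Novik, H. Zheng: Lower bounds on the $g$-numbers of spheres without large missing faces. arXiv:2604.16905.
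\bibitem[PP]{pp} S. Papadakis, V. Petrotou: The characteristic 2 anisotropicity of simplicial spheres. arXiv:2012.09815.
\bibitem[T1]{t1} W. Tutte: A census of planar triangulations. Canad. J. Math. 14 (1962).
\bibitem[T2]{t2} W. Tutte: How to draw a graph. Proc. London Math. Soc. 13 (1963).
\end{thebibliography}

\end{document}
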